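\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{par}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\thesection}{\S\arabic{section}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{\bf A Short Proof for the Limit\\ of the van der Geer--van der Vlugt Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof that the tower of van der Geer and van der Vlugt over $\F_8$ has limit exactly $3/2$. Recall that a tower $C_\bullet$ of smooth, projective, absolutely irreducible curves
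\[
\cdots\longrightarrow C_n\longrightarrow C_{n-1}\longrightarrow\cdots\longrightarrow C_0
\]
over $\F_q$, with genera tending to infinity, has the limit
\[
\ell(C_\bullet)=\lim_{n\to\infty}\frac{\#C_n(\F_q)}{g(C_n)},
\]
and is called \emph{asymptotically good} when this is positive. One always has $\ell(C_\bullet)\le\sqrt q-1$ by [D-V]. For square $q$ the bound is reached by modular curves [I] and by the explicit towers of Garcia and Stichtenoth [G-S1]. For $q=p^3$ Zink [Z] obtained the lower bound $2(p^2-1)/(p+2)$ without explicit equations.

Van der Geer and van der Vlugt [G-V] reached Zink's value for $p=2$ with the tower in which $C_0=\PP^1$ has coordinate $x_0$ and $C_{i+1}\to C_i$ is given by
\begin{equation}\label{tower}
x_{i+1}^2+x_{i+1}=x_i+1+\frac1{x_i}.
\end{equation}
They found the genus and the number of $\F_8$-rational points of every $C_n$, and deduced
\[
\ell(C_\bullet)=3/2 .
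\]
The hard part is the genus. They obtain it by performing the Artin--Schreier reductions level after level, keeping track of a doubly indexed family of coefficients.

The simplest later treatment known to us is that of Garcia and Stichtenoth [G-S2]; see also the survey [B2, \S3]. They prove a lemma on the different in a compositum of two Artin--Schreier extensions, check its hypotheses for both projections of $C_1$ to $\PP^1$, and propagate it through the pyramid of fields $\F_8(x_i,\dots,x_j)$. This method applies to many towers. It leaves undecided which points ramify, so it gives the inequality $\ell(C_\bullet)\ge 3/2$ and no formula for the genus. Equality takes a further argument. For the generalization of \eqref{tower} to all cubic fields in [Bez-G-S], whose lower bound was reproved more simply in [Ba-S] and [Ba-G-S], equality was established in [Bee-G-S] with the help of the graph-theoretic results of [B1].

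Here we obtain the equality, the exact genus and the whole ramification pattern from a single induction. Write $\wp(v)=v^2+v$. The point is that
\begin{center}
\emph{$\wp\wp(v)=v^4+v$ is $\F_4$-linear.}
\end{center}
The principal parts that occur in the tower are built from a simple pole by applying $\wp$ and scalars from $\F_4$ in turn. After one ramified step such an expression has a factor $\wp\wp$ on the inside. By linearity this factor can be moved to the outside, where two steps of the tower remove it. What remains is a shorter expression of the same kind. This is Lemma~(\ref{descent}). It replaces the coefficient calculus of [G-V, \S3], and it needs no composita, no second projection, no ramification groups and no graphs. We quote only the Hurwitz formula and the textbook description of a single Artin--Schreier cover.

Several ingredients come from [G-V]: the description of the poles in \S1, the shape of the principal parts in \S2 (found there by power series), the identity \eqref{first} below, and the count of rational points. All are proved again here. The linearity of $v^4+v$ is of course classical, but we have not seen it used for this tower.

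\section{The equation and its poles}

Until Theorem (\ref{points}) we work over an algebraic closure $\F$ of $\F_2$. We write $f\equiv f'$ at a point $P$ if $f-f'$ is regular at $P$. Such a congruence persists at points above $P$ and under multiplication by constants. Since $\wp$ is additive and doubles the order of a pole, we have
\begin{equation}\label{cancel}
f\equiv f'\iff \wp(f)\equiv\wp(f').
\end{equation}

\begin{lemma}\label{AS}
Let $C'\to C$ be a double cover of curves given by $\wp(y)=f$, let $P\in C$, and let $v$ and $s$ be functions on $C$.
\begin{enumerate}
\item[1)] If $f\equiv\wp(v)$ at $P$, then $P$ splits, and $y\equiv v$ at both points above it.
\item[2)] If $f\equiv\wp(v)+s$ at $P$ and $s$ has a simple pole there, then $P$ ramifies with different exponent $2$. At the point above $P$ the function $u=y+v$ has a simple pole and $\wp(u)\equiv s$.
\end{enumerate}
\end{lemma}

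\begin{proof}
The cover is also given by $\wp(u)=f+\wp(v)$. By [S, Prop.~3.7.8] it is unramified where the right side is regular, and it is ramified with different exponent $m+1$ at a pole of odd order $m$. The remaining assertions follow by comparing orders of poles in this equation.
\end{proof}

Put $f_i=x_i+1+1/x_i$, so that \eqref{tower} reads $\wp(x_{i+1})=f_i$. Above a pole of $f_i$ the function $x_{i+1}$ has a pole, and therefore
\begin{equation}\label{pole}
f_{i+1}\equiv x_{i+1}\qquad\text{at every point above a pole of $f_i$.}
\end{equation}
If $f_i$ has a simple pole, then it is not of the form $\wp(v)$, so $C_{i+1}$ is an irreducible double cover of $C_i$. By Lemma~(\ref{AS}) with $v=0$ and by \eqref{pole}, the function $f_{i+1}$ then has a simple pole too. Starting from $f_0$, we see that all $C_i$ are absolutely irreducible.

Let $\F_4=\{0,1,\rho,\rho^2\}$. Setting both sides of \eqref{tower} equal to $1$, $0$ or $\infty$, we find at any point of the tower
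\begin{equation}\label{table}
\begin{aligned}
x_i=1&\iff x_{i+1}\in\{\rho,\rho^2\},\\
x_i\in\{\rho,\rho^2\}&\iff x_{i+1}\in\{0,1\},\\
x_i\in\{0,\infty\}&\iff x_{i+1}=\infty .
\end{aligned}
\end{equation}

\begin{lemma}\label{count}
1) The poles of $f_n$ on $C_n$ are the points at which one of the mutually exclusive conditions $x_0=\infty$, $x_0=0$, $x_1=0$, \dots, $x_n=0$ holds.

2) The points of $C_n$ with $x_n=b\in\F_4$ are unramified over $C_0$. Their number is $2^{\ce{n/2}}$ for each $b\in\{0,1\}$ and $2^{\fl{n/2}}$ for each $b\in\{\rho,\rho^2\}$.
\end{lemma}

\begin{proof}
The poles of $f_n$ are the points with $x_n\in\{0,\infty\}$, so 1) follows from the last line of \eqref{table}. By the first two lines, a point of $C_i$ with $x_i=1$ splits into points with $x_{i+1}=\rho$ and $\rho^2$, while a point with $x_i\in\{\rho,\rho^2\}$ splits into points with $x_{i+1}=0$ and $1$. These values of $x_{i+1}$ arise in no other way, and 2) follows by induction.
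\end{proof}

\section{The depth of a pole}

In the following, a string of symbols $\wp$ and constants denotes a composition of maps. For instance, $a_2\wp\,a_1\wp(s)$ means $a_2\cdot\wp(a_1\cdot\wp(s))$.

\begin{definition}
A function $f$ has depth $h\ge0$ at $P$ if
\[
f\equiv a_h\wp\cdots a_2\wp\,a_1\wp(s)\quad\text{at }P,
\]
where $a_1,\dots,a_h\in\{\rho,\rho^2\}$ and $s$ has a simple pole at $P$. A point of $C_i$ has depth $h$ if $f_i$ has depth $h$ there.
\end{definition}

A function of depth $h$ has a pole of order $2^h$, and depth $0$ just means a simple pole. In particular the point $\infty$ of $C_0$ has depth $0$.

\begin{lemma}\label{entry}
Every zero of $x_i$ on $C_i$ has depth $\fl{i/2}$.
\end{lemma}

\begin{proof}
At such a zero $f_i\equiv1/x_i$. We prove by induction that $1/(x_i+b)$ has depth $\fl{i/2}$ at every $P\in C_i$ with $x_i(P)=b\in\{0,1\}$. Since $P$ is unramified over $C_0$, pulling a function back to $P$ preserves its depth.

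The case $i=0$ is clear. For $i=1$ we have $1/(x_1+b)\equiv1/(x_1^2+x_1)=1/f_0$, and the zeros of $f_0$ are simple. For $i\ge2$ write $x,y,z$ for $x_{i-2},x_{i-1},x_i$. By \eqref{table} we have $x(P)=1$ and $y(P)=a\in\{\rho,\rho^2\}$. Then \eqref{tower} gives
\[
\frac1{z+b}\equiv\frac1{z^2+z}=\frac{y}{y^2+y+1}\equiv\frac a{y^2+y+1}=\frac{ax}{(x+1)^2}=a\,\wp\Bigl(\frac1{x+1}\Bigr).
\]
The two congruences discard the regular functions $1/(z+b+1)$ and $1/(y+a+1)$. By the induction hypothesis $1/(x+1)$ has depth $\fl{i/2}-1$, and the claim follows.
\end{proof}

\section{The ramification above a pole}

For $a\in\{\rho,\rho^2\}$ we have $a^4=a$ and $a^2+1=a$. Hence every function $v$ satisfies
\begin{align}
a\wp(v)&=v+\wp(a^2v),\label{first}\\
a\wp\wp(v)&=\wp\wp(av).\label{second}
\end{align}
The first identity makes a step of the tower ramify, and the second makes the next step split.

\begin{lemma}\label{descent}
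A point $P\in C_i$ of depth $h$ ramifies in $C_{i+1}$ with different exponent $2$. Let $Q$ be the point above it. If $h=0$, then $Q$ has depth $0$. If $h>0$, then $Q$ splits in $C_{i+2}$ into two points of depth $h-1$.
\end{lemma}

\begin{proof}
For $h=0$ apply part 2) of Lemma (\ref{AS}) with $v=0$, and then \eqref{pole}.

Let $h>0$ and $f_i\equiv a_h\wp\cdots a_1\wp(s)$. By \eqref{first}, each map $a_j\wp$ is the identity modulo the image of $\wp$, so $f_i\equiv s+\wp(v)$ for some $v$. By part 2) of Lemma~(\ref{AS}), the point $P$ ramifies with different exponent $2$, and $s\equiv\wp(u)$ at $Q$ for a function $u$ with a simple pole. We substitute this and move $\wp\wp$ to the front by \eqref{second}:
\[
\wp(x_{i+1})\equiv a_h\wp\cdots a_2\wp\,a_1\wp\wp(u)=\wp\wp(w),
\qquad w=a_h\wp\cdots a_2\wp(a_1u).
\]
Here $w$ has depth $h-1$ at $Q$, because $a_1u$ has a simple pole. From \eqref{pole} and \eqref{cancel} we get $f_{i+1}\equiv x_{i+1}\equiv\wp(w)$. By part 1) of Lemma (\ref{AS}), the point $Q$ splits, and $f_{i+2}\equiv x_{i+2}\equiv w$ at both points above it.
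\end{proof}

Iterating the lemma gives the following.

\begin{corollary}\label{fibre}
Above a point of $C_i$ of depth $h$ there are exactly $2^{\min(h,\fl{j/2})}$ points of $C_{i+j}$. They split in $C_{i+j+1}$ if $j$ is odd and $j<2h$. Otherwise they ramify with different exponent $2$.
\end{corollary}

With $h=\fl{i/2}$ this is the pattern described in Theorems (3.8) and (3.9) of [G-V].

\section{The genus, the rational points and the limit}

Let $c_n$ be the number of points of $C_n$ with $x_0\in\PP^1(\F_4)$. By \eqref{table} these are also the points with $x_n\in\PP^1(\F_4)$.

\begin{theorem}\label{genus}
We have $g(C_n)=2^{n+2}+1-c_n$, where
\begin{equation}\label{cn}
c_n=2^{\ce{n/2}}+2^{\fl{n/2}+1}+1+\sum_{i=0}^n2^{\ce{i/2}+\fl{\min(i,\,n-i)/2}} .
\end{equation}
In particular $g(C_n)=2^{n+2}+O(n2^{n/2})$.
\end{theorem}

\begin{proof}
Suppose that $r_n$ points of $C_n$ ramify in $C_{n+1}$. They are poles of $f_n$, so they are among the points counted by $c_n$. Each lies above $\infty\in C_0$ or above a zero of some $x_i$ on $C_i$, so it has different exponent $2$ by Lemma~(\ref{entry}) and Corollary~(\ref{fibre}). The Hurwitz formula and a count of preimages give
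\[
g(C_{n+1})-1=2\bigl(g(C_n)-1\bigr)+r_n,\qquad c_{n+1}=2c_n-r_n .
\]
Thus $g(C_n)-1+c_n$ doubles at each step. For $n=0$ it equals $4$, which proves the first formula.

The first two terms of \eqref{cn} count the points with $x_n\in\{1,\rho,\rho^2\}$, by Lemma~(\ref{count}). The other points are the poles of $f_n$, which we sort as in that lemma and count by Corollary~(\ref{fibre}). One of them lies above $\infty\in C_0$. The $i$-th term of the sum counts those above the $2^{\ce{i/2}}$ zeros of $x_i$ on $C_i$, which have depth $\fl{i/2}$. Each term of the sum is at most $2^{(n+1)/2}$, and the estimate follows.
\end{proof}

The estimate is all that the limit requires. Evaluating the sum gives the closed formula of [G-V].

\begin{corollary}
For all $n\ge0$,
\[
g(C_n)=2^{n+2}+1-
\begin{cases}
(n+10)\,2^{n/2-1}&\text{for $n$ even,}\\
(n+2\fl{n/4}+15)\,2^{(n-3)/2}&\text{for $n$ odd.}
\end{cases}
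\]
\end{corollary}

\begin{proof}
Put $m=\fl{n/2}$. For $i\le m$ the $i$-th term of the sum in \eqref{cn} is $2^i$. Together with the term $1$ these add up to $2^{m+1}$. Each of the $n-m$ terms with $i>m$ equals $2^m$, except that for odd $n$ the $\fl{m/2}+1$ terms with odd $i$ equal $2^{m+1}$. Hence $c_{2m}=(m+5)2^m$ and $c_{2m+1}=(m+\fl{m/2}+8)2^m$.
\end{proof}

We now regard the curves over $\F_8$.

\begin{theorem}\label{points}
For $n\ge1$ the curve $C_n$ has $6\cdot2^n+2$ points over $\F_8$.
\end{theorem}

\begin{proof}
Let $\Tr$ be the trace from $\F_8$ to $\F_2$ and let $x\in\F_8-\F_2$. One of $x$ and $1/x$ is a root of $T^3+T+1$ and the other is a root of $T^3+T^2+1$. Their traces are $0$ and $1$, and $\Tr(1)=1$, so $\Tr(x+1+1/x)=0$. Thus $\wp(y)=x+1+1/x$ has two solutions in $\F_8$, and by \eqref{table} neither lies in $\F_2$. By induction each of the six points $x_0\in\F_8-\F_2$ has $2^n$ rational points above it.

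The points $x_0=0$ and $x_0=\infty$ have depth $0$. Each therefore has a single point above it, which must be rational. Above $x_0=1$ there is no rational point, since there $x_1\in\{\rho,\rho^2\}$ lies outside $\F_8$.
\end{proof}

Theorems (\ref{genus}) and (\ref{points}) together prove the theorem of van der Geer and van der Vlugt.

\begin{theorem}
Over $\F_8$ the tower \eqref{tower} satisfies
\[
\ell(C_\bullet)=\lim_{n\to\infty}\frac{6\cdot2^n+2}{2^{n+2}+O(n2^{n/2})}=\frac32 .
\]
In particular it is asymptotically good.
\end{theorem}

\begin{thebibliography}{Bez-G-S}

\bibitem[Ba-G-S]{BaGS} A.~Bassa, A.~Garcia, H.~Stichtenoth: A new tower over cubic finite fields. \textsl{Moscow Math.\ J.} \textbf{8} (2008), p.~401--418.

\bibitem[Ba-S]{BaS} A.~Bassa, H.~Stichtenoth: A simplified proof for the limit of a tower over a cubic finite field. \textsl{J.\ Number Theory} \textbf{123} (2007), p.~154--169.

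\bibitem[B1]{B1} P.~Beelen: Graphs and recursively defined towers of function fields. \textsl{J.\ Number Theory} \textbf{108} (2004), p.~217--240.

\bibitem[B2]{B2} P.~Beelen: A survey on recursive towers and Ihara's constant. arXiv:2203.03310 (2022).

\bibitem[Bee-G-S]{BeeGS} P.~Beelen, A.~Garcia, H.~Stichtenoth: On towers of function fields over finite fields. \textsl{S\'eminaires et Congr\`es} \textbf{11} (2005), p.~1--20.

\bibitem[Bez-G-S]{BezGS} J.~Bezerra, A.~Garcia, H.~Stichtenoth: An explicit tower of function fields over cubic finite fields and Zink's lower bound. \textsl{J.\ Reine Angew.\ Math.} \textbf{589} (2005), p.~159--199.

\bibitem[D-V]{DV} V.G.~Drinfeld, S.G.~Vladut: Number of points of an algebraic curve. \textsl{Funct.\ Anal.\ Appl.} \textbf{17} (1983), p.~53--54.

\bibitem[G-S1]{GS1} A.~Garcia, H.~Stichtenoth: A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vladut bound. \textsl{Invent.\ Math.} \textbf{121} (1995), p.~211--222.

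\bibitem[G-S2]{GS2} A.~Garcia, H.~Stichtenoth: Some Artin--Schreier towers are easy. \textsl{Moscow Math.\ J.} \textbf{5} (2005), p.~767--774.

\bibitem[G-V]{GV} G.~van der Geer, M.~van der Vlugt: An asymptotically good tower of curves over the field with eight elements. \textsl{Bull.\ London Math.\ Soc.} \textbf{34} (2002), p.~291--300. Numbering as in arXiv:math/0102158.

\bibitem[I]{I} Y.~Ihara: Some remarks on the number of rational points of algebraic curves over finite fields. \textsl{J.\ Fac.\ Sci.\ Univ.\ Tokyo, Sect.\ IA} \textbf{28} (1981), p.~721--724.

\bibitem[S]{S} H.~Stichtenoth: \textsl{Algebraic Function Fields and Codes}, 2nd edition. Graduate Texts in Math.\ 254. Springer, Berlin 2009.

\bibitem[Z]{Z} Th.~Zink: Degeneration of Shimura surfaces and a problem in coding theory. In \textsl{Fundamentals of Computation Theory}, LNCS 199, p.~503--511. Springer, Berlin 1985.

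\end{thebibliography}
\end{document}
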